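# On the full holonomy group of complete and of globally hyperbolic Lorentzian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the full holonomy groups of globally hyperbolic Lorentzian manifolds with special holonomy and a complete spacelike Cauchy hypersurface. For geodesically complete manifolds of uncoupled type we prove a dichotomy. If the restricted holonomy group fixes no spinor, all of its countable extensions occur. If it fixes a spinor, the group of components is virtually abelian, of rank at most the dimension. The latter follows from a Lorentzian version of Milnor's theorem on fundamental groups in non-negative Ricci curvature, which needs no compactness or causality assumption.

## 1. Introduction

The purpose of this paper is to find out which disconnected groups are holonomy groups of complete, or of globally hyperbolic, Lorentzian manifolds. All manifolds are smooth and connected.

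A Lorentzian manifold of dimension $n+2\ge 3$ has *special holonomy* if its restricted holonomy group $H^0$ acts indecomposably but not irreducibly. Then $H^0$ lies in the stabiliser
$$P=(\mathbb R^*\times \mathrm O(n))\ltimes\mathbb R^n$$
of a null line. The possible groups $H^0$, which we call *special holonomy groups*, were determined by Bérard-Bergery and Ikemakhen [BI], Leistner [Le] and Galaev [Ga]. They come in two uncoupled types, 1 and 2, and two coupled types, 3 and 4. Baum and Müller [BM] realised those that fix a spinor on globally hyperbolic manifolds with complete Cauchy hypersurfaces. Bazaikin [Baz] constructed globally hyperbolic metrics for most of the others.

Since fundamental groups are countable, the full holonomy group $H$ is a *countable extension* of $H^0$. By this we mean a subgroup of $\mathrm O(1,n+1)$ in which $H^0$ is normal and of countable index. Baum, Lärz and Leistner [BLL] showed that $H\subset P$, constructed many disconnected examples, and listed the candidates with a parallel spinor and irreducible orthogonal part. They asked which of these occur on geodesically complete or globally hyperbolic manifolds. Their constructions start from a complete Riemannian manifold with prescribed holonomy, and they left open, in particular, the groups $\mathrm{Sp}(k)\cdot\Gamma$ with $\Gamma$ infinite.

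Our first result settles the globally hyperbolic problem for all special holonomy groups.

**Theorem 1.** *Let $H$ be a countable extension of a special holonomy group of any of the four types. Then $H$ is the full holonomy group of a globally hyperbolic manifold with a complete spacelike Cauchy hypersurface if, and only if, $\mathrm{pr}_{\mathbb R}(H)\subset\mathbb R^+$.*

In particular, by [BLL, Prop. 8], every group in [BLL, Thm. 2] with countably many components occurs on such a manifold with a parallel spinor. For geodesic completeness the answer is different, and it is governed by spinors.

**Theorem 2.** *Let $H$ be a countable extension of a special holonomy group $H^0$ of uncoupled type.*

1. *If $H^0$ fixes no spinor, then $H$ is the full holonomy group of a geodesically complete Lorentzian manifold.*
2. *If $H^0$ fixes a spinor and $H$ is the full holonomy group of a geodesically complete Lorentzian manifold, then $H/H^0$ is virtually abelian, of torsion-free rank at most $n+2$.*

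Groups of coupled type fix no spinor, so part 2 covers all complete special manifolds with a local parallel spinor. It excludes $\mathrm{Sp}(k)\cdot\Gamma$ whenever $\Gamma$ has rank greater than $4k+2$. On the other hand, we will see that infinite groups $\Gamma$ do occur, and that $H/H^0$ can have rank $n$ or be isomorphic to $\mathbb Q/\mathbb Z$.

Part 2 is a consequence of the following theorem, which does not assume indecomposability.

**Theorem 3.** *Let $(M,g)$ be a geodesically complete Lorentzian manifold of dimension $n+2\ge3$. Suppose that it has a parallel null line bundle $\mathcal L$ whose induced connection is flat, and that $\mathrm{Ric}(X,X)\ge0$ for all $X\in\mathcal L^\perp$. Then:*

1. *$\pi_1(M)$ has a normal subgroup, with metabelian quotient, whose finitely generated subgroups are virtually nilpotent.*
2. *Every finitely generated subgroup of $\pi_1(M)$ has first Betti number at most $n+2$.*

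The curvature hypothesis follows from the null energy condition, and flat tori show that the bound is sharp. The Riemannian model is Milnor's theorem [Mi]. Without a parallel null line there is no such statement, because of Margulis' complete flat spacetimes with free fundamental group [Ma].

The closest Lorentzian results assume compactness. Lärz [La] bounded $b_1(M)$ when the leaves of $\mathcal L^\perp$ are compact, and Schliebner [Sch] treated the case of equality. Hounnonkpe and Kalivogui [HK] proved polycyclicity for certain compact four-manifolds. In our setting the leaves may be non-compact and dense, and the orbits of $\mathcal L$ need not form a manifold. We prove that completeness forces the flow along $\mathcal L$ to shear sublinearly. This gives a Bishop–Gromov inequality on the leaves and a covering estimate at a single large scale, which is enough to apply [BGT] and [LLNR, Pa].

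Sections 3 and 4 prove Theorem 3 and the second part of Theorem 2. Sections 5 to 7 contain the constructions. Section 7 ends with the questions that we do not settle.

## 2. Algebraic preliminaries and Riemannian models

In a basis $(\ell,e_1,\dots,e_n,\ell^*)$ as in [BLL], we write the elements of the Lie algebra of $P$ as
$$(\alpha,\Omega,w)=\begin{pmatrix}\alpha&w^t&0\\0&\Omega&-w\\0&0&-\alpha\end{pmatrix}.$$
The group $G^0=\mathrm{pr}_{\mathrm O(n)}(H^0)$ is a connected Riemannian holonomy group. Let $\mathfrak g$ be its Lie algebra. The Lie algebra $\mathfrak h$ of $H^0$ is one of the following.

- Type 1: $(\mathbb R\oplus\mathfrak g)\ltimes\mathbb R^n$.
- Type 2: $\mathfrak g\ltimes\mathbb R^n$.
- Type 3: $\{(\varphi(\Omega),\Omega,w)\mid \Omega\in\mathfrak g,\ w\in\mathbb R^n\}$.
- Type 4: $\{(0,\Omega,\psi(\Omega)+w)\mid \Omega\in\mathfrak g,\ w\in\mathbb R^{n-k}\}$.

Here $\varphi:\mathfrak g\to\mathbb R$ and $\psi:\mathfrak g\to\mathbb R^k$ are surjective and vanish on $[\mathfrak g,\mathfrak g]$. In type 4, $0<k<n$ and $\mathfrak g$ acts trivially on $\mathbb R^k$.

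We use three facts from [BLL].

**(A)** A countable extension $H$ is generated by $H^0$ and a sequence $(a_j,B_j)\in\mathbb R^*\times\mathrm{Nor}(G^0)$, where $\mathrm{Nor}$ denotes the normaliser in $\mathrm O(n)$ [BLL, Lemma 1, Prop. 1].

**(B)** $H^0$ fixes a spinor if, and only if, it is of type 2 and every irreducible factor of $G^0$ is $\mathrm{SU}(m)$, $\mathrm{Sp}(k)$, $\mathrm G_2$ or $\mathrm{Spin}(7)$ [BLL, Props. 7, 8]. We call these factors *Ricci-flat*, since all algebraic curvature tensors with values in their Lie algebras are Ricci-flat.

**(C)** For a Riemannian manifold $(N,h)$ and a function $W(u,x)$, consider
$$g=2\,du\,dv-2W\,du^2+h .\tag{1}$$
The connections induced on $\mathcal L=\mathbb R\partial_v$ and on $\mathcal L^\perp/\mathcal L$ do not depend on $W$. If $\mathrm{Hess}^hW$ is non-degenerate somewhere, the holonomy group contains $\mathbb R^n$ [BLL, proof of Prop. 4].

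Along a geodesic of (1), $u$ is affine, $\nabla_s\dot x=-\dot u^2\,\mathrm{grad}\,W$, and $v$ is found by integration. Hence, for complete $h$, the metric (1) is complete if $\mathrm{grad}\,W$ is bounded. It is also complete if $W$ is independent of $u$ and bounded below.

Let $\sigma$ be an isometry of a simply connected manifold with base point $o$. We write $[\sigma]$ for $d\sigma_o$ followed by parallel transport back to $o$, taken modulo the holonomy group. The full holonomy group of a quotient is generated by the restricted one and the classes of the deck transformations [BLL, Prop. 3].

**Lemma 1.** *There is a complete, simply connected Riemannian manifold $N=N_0\times N_1$ with holonomy $G^0$ such that every element of $\mathrm{Nor}(G^0)/G^0$ is the class of an isometry preserving this splitting. The factor $N_0$ is symmetric of non-compact type. It is a point only if all factors of $G^0$ are Ricci-flat.*

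*Proof.* The normaliser permutes the irreducible factors and preserves the trivial summand, for which we take Euclidean space. So it suffices to treat an irreducible $G^0$, using the same model for isomorphic factors.

If $G^0$ is not Ricci-flat, then by Berger's list it is the holonomy group of a symmetric space of non-compact type. For $\mathrm{SO}(m)$, $\mathrm U(m)$ and $\mathrm{Sp}(k)\mathrm{Sp}(1)$ these are the hyperbolic spaces. Let $R$ be its curvature tensor and $B\in\mathrm{Nor}(G^0)$. Then $B\cdot R-R$ is invariant, has values in $\mathfrak g$, and has zero scalar curvature. By irreducibility it is the curvature tensor of a Ricci-flat symmetric space, so it vanishes. Thus $B$ is the differential of an isometry.

For $\mathrm{SU}(m)$, $m\ge3$, the normaliser is $\mathrm U(m)\rtimes\mathbb Z_2$. Calabi's metric on the canonical bundle of $\mathbb{CP}^{m-1}$ [Cal] is invariant under complex conjugation and under $\mathrm U(m)$, which acts on the holomorphic volume form by the determinant.

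For $\mathrm G_2$ and $\mathrm{Spin}(7)$ the normalisers are $\mathrm G_2\times\{\pm1\}$ and $\mathrm{Spin}(7)$. We take the metrics of Bryant and Salamon [BS]. On $\Lambda^2_-S^4$, multiplication by $-1$ in the fibres is an orientation reversing isometry.

For $\mathrm{Sp}(k)$ the normaliser is $\mathrm{Sp}(k)\mathrm{Sp}(1)$. We take the Taubian–Calabi metric on $\mathbb R^{4k}$ [GRG], the hyperkähler quotient of $\mathbb H^k\times\mathbb H$ by $(q,w)\mapsto(qe^{it},w+t)$. It is complete and invariant under $\mathrm U(k)\times\mathrm{Sp}(1)$, with $\mathrm{Sp}(1)$ rotating the complex structures. This connected group fixes the origin and acts irreducibly on the tangent space there, so the metric is flat or irreducible. The centre of $\mathrm U(k)$ gives a non-trivial bounded Killing field with a zero, so the metric is not flat. Hence its holonomy is $\mathrm{Sp}(k)$. ∎

The next lemma is the usual ping-pong argument (compare [Ti]).

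**Lemma 2.** *Let $N_0$ be a symmetric space of non-compact type and positive dimension, and let $\sigma_1,\sigma_2,\dots$ be isometries. There are $g_j\in\sigma_j\,\mathrm{Isom}^0(N_0)$ that freely generate a discrete group.*

*Proof.* On the compact manifold of Weyl chambers at infinity, opposition is an open and dense relation. Choose pairwise opposite chambers $b_0,b_\infty,b_j^\pm$ with $b_j^\pm\to b_\infty$. Choose disjoint compact neighbourhoods $U_0,U_j^\pm$ of $b_0,b_j^\pm$. Let $C_j^\pm$ be the closure of the union of all of them except $U_j^\pm$. If the neighbourhoods are small enough, every chamber in $C_j^\pm$ is opposite to $b_j^\pm$.

As $\mathrm{Isom}^0(N_0)$ is transitive on opposite pairs, we may assume that $\sigma_j$ fixes $b_j^+$ and $b_j^-$. Let $\tau_j$ be a regular transvection with attracting chamber $b_j^+$ and repelling chamber $b_j^-$. For large $m_j$, the element $g_j=\sigma_j\tau_j^{m_j}$ satisfies $g_j^{\pm1}(C_j^\mp)\subset U_j^\pm$. Hence every non-trivial reduced word moves $b_0$ out of $U_0$. ∎

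## 3. The leaves of a complete manifold with a parallel null vector field

In this section $(\bar M,g)$ is geodesically complete and $V$ is a parallel null vector field. We assume that $g(V,\cdot)=du$ for a function $u$, and that $\mathrm{Ric}\ge0$ on $V^\perp$. The flow $\phi_t$ of $V$ is complete and isometric, and
$$\exp_x(X+sV)=\phi_s(\exp_xX).\tag{2}$$

**Lemma 3.** *The level sets of $u$ are connected.*

*Proof.* The affine bundle $\mathcal A=\{X\in T\bar M\mid du(X)=1\}$ is connected. Since $u$ is affine along geodesics, the geodesic flow identifies $\mathcal A$ with $\mathbb R\times\mathcal A|_{\{u=c\}}$. ∎

We call the level sets *leaves*. A leaf $L$ is totally geodesic, and $|X|=g(X,X)^{1/2}$ is a seminorm on $TL$ with kernel $\mathbb RV$. A *transversal* is an immersed hypersurface $D$ of $L$ transverse to $V$. It is Riemannian, and its Ricci tensor is the restriction of $\mathrm{Ric}$. Projection along the flow takes geodesics of $L$ locally to geodesics of $D$ of the same length.

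For $x,y\in L$, let $d(x,y)$ be the infimum of the lengths of broken geodesics from $x$ to $y$. This is a continuous pseudo-metric which vanishes along the flow. It is 1-Lipschitz on transversals in each variable.

**Lemma 4.** *We have $d(x,y)=0$ if, and only if, $y\in\overline{\phi_{\mathbb R}(x)}$. For all $x,y\in L$ there is a unit speed geodesic $c$ from $x$ with $d(c(s),y)=d(x,y)-s$ for $0\le s\le d(x,y)$.*

*Proof.* Let $D_\varepsilon$ be a small open ball around $z$ in a transversal. By (2), a broken geodesic from $z$ can be moved along the flow into $D_\varepsilon$, one short segment at a time, until it reaches $\partial D_\varepsilon$. Its length does not change. Hence $\{d(z,\cdot)<\varepsilon\}=\phi_{\mathbb R}(D_\varepsilon)$, which gives the first claim.

For the second we follow the proof of Hopf–Rinow. Put $\varrho=d(\cdot,y)$. If $\varrho(z)>\varepsilon$, the minimum of $\varrho$ on $\partial D_\varepsilon$ is $\varrho(z)-\varepsilon$. So some geodesic from $z$ decreases $\varrho$ at unit rate for a short time.

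Follow such a geodesic $c$ from $x$ for as long as it does so. Suppose it stops doing so at a point $z$ with $\varrho(z)>0$. The new geodesic from $z$ makes no corner with $c$ in a transversal, because $\varrho$ is 1-Lipschitz there. By (2), it differs from the continuation of $c$ only by the flow. This is a contradiction. ∎

Let $\Lambda$ be a group acting freely, properly and isometrically on $\bar M$, with $\gamma_*V=a(\gamma)V$ for constants $a(\gamma)$. Fix a subset $Y\subset\Lambda$ on which $a$ and $1/a$ are bounded. A set is *controlled* if it lies in $Y\cdot K$ for some compact $K$. For trivial $\Lambda$ this means relatively compact.

Choose a $\Lambda$-invariant complement $\mathcal E$ of $\mathbb RV$ in $V^\perp$. Let $\theta$ be the form on $V^\perp$ with kernel $\mathcal E$ and $\theta(V)=1$. Put
$$E(x)=\{\exp_xX\mid X\in\mathcal E_x,\ |X|\le1\},$$
and write $E^m$ for the $m$-fold iterate of this operation. It takes controlled sets to controlled sets.

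**Lemma 5 (sublinear shear).** *For every controlled set $Z$ and every $\varepsilon>0$ there is a constant $C$ with the following property. Let $x,\phi_t(x)\in Z$ and $X\in\mathcal E_x$ with $|X|\le1$. Write $d\phi_t(X)=X'+\sigma V$ with $X'\in\mathcal E$. Then*
$$|\sigma|\le\varepsilon|t|+C\qquad\text{and}\qquad \exp X'=\phi_{t-\sigma}(\exp X).$$

*Proof.* Put $c(s)=\exp(sX)$ and $c'(s)=\exp(sX')$. By (2),
$$c'(s)=\phi_{t-s\sigma}(c(s)).$$
Suppose that $|\sigma|>\varepsilon|t|$. At $s_0=t/\sigma$ the two geodesics meet, and $\dot c'(s_0)=\dot c(s_0)-\sigma V$. Thus
$$\sigma=\theta(\dot c(s_0))-\theta(\dot c'(s_0)).$$
We have $|s_0|\le1/\varepsilon$, and both initial vectors lie in the unit ball bundle of $\mathcal E$ over $Z$. By completeness, compactness and equivariance, the right hand side is bounded in terms of $Z$ and $\varepsilon$. ∎

**Proposition 1.** *In any leaf, a closed $d$-ball of radius $R$ contains at most $(4R+1)^n$ points with mutual distances at least $1$.*

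*Proof.* It suffices to prove the Bishop–Gromov inequality for $d$ and some measure. If the flow acts properly on $L$, then $L/\mathbb R$ is a complete Riemannian manifold with $\mathrm{Ric}\ge0$ and distance $d$, and we are done. So suppose that it does not. We use Lemma 5 with $\Lambda$ trivial.

*Step 1: closed $d$-balls are compact.* (Compare the description of Riemannian flows on compact manifolds in [Car].) Let $\mathcal R$ be the set of limits of sequences $x_j$ in $L$ for which $\phi_{t_j}(x_j)$ is relatively compact for some $t_j\to+\infty$. By assumption, $\mathcal R\ne\emptyset$.

Let $z$ be near a point of $\mathcal R$. Then $z=\exp_{x_j}(X_j+s_jV)$ with $X_j\in\mathcal E$, $|X_j|\le1$ and $s_j$ bounded. By Lemma 5 with $\varepsilon=1/2$, the points $\phi_{t_j-\sigma_j-s_j}(z)=\exp X_j'$ stay in a compact set while the times tend to $+\infty$. So $z$ has a non-empty $\omega$-limit set, and $z\in\mathcal R$.

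The admissible neighbourhoods have locally uniform size. Hence $\mathcal R=L$, and every point has a non-empty $\omega$-limit set. The same holds for the reversed flow. By Lemma 4, both limit sets of $z$ are equal to $\{d(z,\cdot)=0\}$.

Let $B$ be a closed $d$-ball. By Lemma 4 and (2), there is a compact set that meets every orbit closure in $B$. Let $U$ be a relatively compact open neighbourhood of this set. Every orbit in $B$ enters $U$ at arbitrarily large positive and negative times. By compactness, there is a $T$ such that every point of $\bar U\cap B$ lies in $U$ at some time in $[1,T]$. Therefore $B\subset\phi_{[0,T]}(\bar U)$, and $B$ is compact.

*Step 2: volume comparison.* Fix $x\in L$ and put $\varrho=d(x,\cdot)$. On transversals we have $|\nabla\varrho|=1$ almost everywhere on $\{\varrho>0\}$, by Lemma 4.

We also have $\Delta\varrho^2\le2n$ in the barrier sense, and hence as distributions. Indeed, a geodesic as in Lemma 4 lies in an immersed transversal. It is minimising there, since $\varrho$ is 1-Lipschitz, so Calabi's upper barriers for the distance function apply. At a zero of $\varrho$, the squared transversal distance is a barrier.

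Let $\mu$ be the measure on $L$ given in flow boxes by $dt\,d\mathrm{vol}_D$. Let $\vartheta$ be a 1-form on $L$ with $\vartheta(V)=1$. Let $\Xi\in\ker\vartheta$ represent the transversal gradient $\xi$ of $\varrho^2$. In a flow box, $\Xi=\xi-\vartheta(\xi)\partial_t$, and $\xi$ is independent of $t$. Integration by parts and a partition of unity give
$$\int\Xi(f)\,d\mu\ \ge\ -\int f\,\big(2n+|(\mathcal L_V\vartheta)(\Xi)|\big)\,d\mu\tag{3}$$
for all compactly supported Lipschitz functions $f\ge0$.

Take $\vartheta=\frac1T\int_0^T\phi_t^*\theta\,dt$. Then $\mathcal L_V\vartheta=(\phi_T^*\theta-\theta)/T$. By Step 1 and Lemma 5, this tends to zero uniformly on $d$-balls as $T\to\infty$.

Now take $f=\eta(\varrho/R)$, where $\eta\ge0$ is smooth and vanishes for large arguments. Then $\Xi(f)=2(\varrho/R)\,\eta'(\varrho/R)$ does not depend on $\vartheta$. In the limit, (3) says that $R^{-n}\int\eta(\varrho/R)\,d\mu$ is non-increasing in $R$. Letting $\eta$ approach a step function gives the Bishop–Gromov inequality. ∎

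## 4. Fundamental groups and holonomy

We keep the notation of Section 3. Suppose that we are given a compact set $K$ and points $q_\gamma\in\gamma K$, for $\gamma\in Y$, which all lie on one leaf. Fix a finite symmetric set $J\subset\Lambda$, and call $\gamma,\gamma'\in Y$ *neighbours* if $\gamma^{-1}\gamma'\in J$.

**Lemma 6.**

1. *There are $k_0\ge4$ and $T_0$ such that $q_{\gamma'}\in\phi_{[-T_0,T_0]}E^{k_0}(q_\gamma)$ for all neighbours $\gamma,\gamma'$.*
2. *For each $m$ there is a $T_m$ such that, for every $\gamma\in Y$, the set $E^m(q_\gamma)$ is covered by at most $(4m+1)^n$ sets $\phi_{[-T_m,T_m]}E^2(y_i)$ with $y_i\in E^m(q_\gamma)$.*

*Proof.* Let $d(x,y)<k$ with $k$ an integer. We claim that there is a $T$ with
$$y'\in\phi_{[-T,T]}E^{k+1}(x')\tag{4}$$
for all pairs $(x',y')$ near $(x,y)$ that lie on a common leaf.

By Lemma 4, a geodesic of length less than $k$ leads from $x$ to a point arbitrarily close to some $\phi_t(y)$. Hence $x'$ is joined to $\phi_t(y')$ by $k+1$ geodesic segments of length at most $1$, which depend continuously on $(x',y')$. Using (2), replace these successively by segments with initial vector in $\mathcal E$. This moves the end point along the flow by a locally bounded time, which proves (4).

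The pairs $(\gamma^{-1}q_\gamma,\gamma^{-1}q_{\gamma'})$ formed from neighbours lie in a compact set. So (4) gives the first statement.

For the second, let $x\in K$. Choose a maximal set of points $y_i\in E^m(x)$ with mutual distances at least $1$. By Proposition 1 there are at most $(4m+1)^n$ of them. The compact set $E^m(x')$ depends continuously on $x'$. Therefore (4), with $k=1$, gives the required covering of $E^m(x')$ for all $x'$ near $x$, with a single $T$. Cover $K$ by finitely many such neighbourhoods and translate by $Y$, on which $a$ is bounded. ∎

For $\tau\ge T_0$, let $\mathcal G_\tau$ be the graph on $Y$ in which $\gamma$ and $\gamma'$ are joined if
$$q_{\gamma'}\in\phi_{[-\tau,\tau]}E^{k_0}(q_\gamma),$$
or if this holds with $\gamma$ and $\gamma'$ exchanged. Neighbours are joined. Since the action is proper, $\gamma^{-1}\gamma'$ takes only finitely many values on the edges of $\mathcal G_\tau$. A *clique* is a set of pairwise joined vertices.

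**Proposition 2.** *There is a constant $C_0$ such that, for every integer $R\ge1$ and all sufficiently large $\tau$, every ball of radius $R$ in $\mathcal G_\tau$ is a union of at most $C_0R^{n+1}$ cliques.*

*Proof.* Put $m=k_0R$ and $\varepsilon=1/(100m)$. Let $Z$ be the controlled set $E^{m+2}(\{q_\gamma\mid\gamma\in Y\})$. Call $(x,y)$ a *step* if $y\in E(x)$ or $x\in E(y)$. There is a constant $C$, independent of $\tau$, such that:

$(*)$ *If $(x,y)$ is a step and $x=\phi_t(z)$, with $x,y,z\in Z$, then $y=\phi_{t'}(z')$ with $z'\in E(z)$ and $|t'-t|\le\varepsilon|t|+C$.*

Indeed, $y=\exp_x(X+sV)$ with $X\in\mathcal E$, $|X|\le1$ and $s$ bounded. Now apply Lemma 5 to $x$ and $z=\phi_{-t}(x)$.

Let $\tau\ge\max(T_0,T_m,16k_0C)$, and let $\gamma$ lie in the ball of radius $R$ around $\gamma_0$. Then $q_{\gamma_0}$ is joined to $q_\gamma$ by a chain with vertices in $Z$. It consists of at most $m$ steps and at most $R$ flow segments of duration at most $\tau$. Applying $(*)$ along the chain gives $q_\gamma=\phi_t(z)$ with $z\in E^m(q_{\gamma_0})$ and
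$$|t|\le(1+\varepsilon)^m(R\tau+mC)\le3R\tau .$$
By Lemma 6 we can therefore write
$$q_\gamma=\phi_t(w),\qquad w\in E^2(y_i),\quad |t|\le4R\tau .$$

Divide $[-4R\tau,4R\tau]$ into $16R$ intervals of length $\tau/2$. Sort the vertices by the index $i$ and by the interval containing $t$. This gives at most $16R(4k_0R+1)^n$ classes.

Let $q_\gamma=\phi_t(w)$ and $q_{\gamma'}=\phi_{t'}(w')$ be in the same class. Then $w=\phi_{-t}(q_\gamma)$ is joined to $w'$ by four steps in $Z$. By $(*)$, we have $w'=\phi_{t''}(z)$ with $z\in E^4(q_\gamma)$ and
$$|t''+t|\le4(5\varepsilon R\tau+C)\le\tau/2 .$$
Thus $q_{\gamma'}=\phi_{t'+t''}(z)$ with $|t'+t''|\le\tau$. So each class is a clique. ∎

Since $\tau$ depends on $R$, this is information at one scale only. We use two published theorems that need no more than that.

- **Breuillard–Green–Tao** [BGT, §1]. For each $e>0$ there is an $R_0$ with the following property. Let a group be generated by a finite symmetric set $S\ni1$, and let $|S^R|\le R^e|S|$ for some $R\ge R_0$. Then the group is virtually nilpotent.
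- **Liokumovich–Lishak–Nabutovsky–Rotman** [LLNR], with a short proof by Papasoglu [Pa]. For each $m$ there is an $\varepsilon_m>0$ with the following property. Suppose that every ball of radius $R$ in a proper metric space has $m$-dimensional Hausdorff content less than $\varepsilon_mR^m$. Then its Urysohn $(m-1)$-width is at most $R$. In particular, it maps continuously to an $(m-1)$-dimensional simplicial complex with fibres of uniformly bounded diameter.

*Proof of Theorem 3.* On the universal cover $\widetilde M$, the bundle $\mathcal L$ is spanned by a parallel field $V$, and $g(V,\cdot)=du$. Each deck transformation satisfies
$$u\circ\gamma=\alpha(\gamma)u+\beta(\gamma),$$
with $a=1/\alpha$. This defines a homomorphism from $\pi_1(M)$ to the metabelian group $\mathrm{Aff}(\mathbb R)$.

*Step 1.* Let $\Lambda$ be a finitely generated subgroup of the kernel. Take $\bar M=\widetilde M$, $Y=\Lambda$ and $q_\gamma=\gamma p$ for a fixed point $p$, and let $J$ generate $\Lambda$. Then $\mathcal G_\tau$ is the Cayley graph of a finite symmetric generating set $S\ni1$. Cliques have at most $|S|$ elements, so Proposition 2 gives $|S^R|\le C_0R^{n+1}|S|$. Choose $R\ge\max(C_0,R_0(n+2))$ first, and then $\tau$. By [BGT], $\Lambda$ is virtually nilpotent. This proves the first statement.

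*Step 2.* Let $\pi$ be a finitely generated subgroup, and let $\Lambda=\mathbb Z^r$ be its largest torsion-free abelian quotient. We prove $r\le n+2$ in two special cases:

- (i) $\alpha=1$ on $\pi$;
- (ii) $\alpha>0$ and $\beta=0$ on $\pi$.

Put $\lambda=\beta$ in case (i) and $\lambda=\log\alpha$ in case (ii). Then $\lambda$ factors through $\Lambda$ and extends to a linear form on $\mathbb R^r$. Both $u$ and $V$ descend to the quotient $\bar M$ of $\widetilde M$ by the kernel of $\pi\to\Lambda$.

Let $\mathcal S\subset\mathbb R^r$ be the closed $\sqrt r$-neighbourhood of $\ker\lambda$, and put $Y=\mathcal S\cap\mathbb Z^r$. Every point of $\mathcal S$ is within $2\sqrt r$ of $Y$. Let neighbours be the pairs at distance at most $4\sqrt r+1$.

Choose a geodesic $p(s)$ with $u(p(s))=s$. Put $q_\gamma=\gamma\,p(-\lambda(\gamma))$ in case (i) and $q_\gamma=\gamma\,p(0)$ in case (ii). These points lie on the leaf $\{u=0\}$. Since $\lambda$ is bounded on $Y$, Proposition 2 applies.

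Let $\delta$ be the largest pseudo-metric on $\mathcal S$ that is bounded by the Euclidean distance and is at most $1$ on the edges of $\mathcal G_\tau$. Edges have bounded Euclidean length. So $\delta$ is bi-Lipschitz to the Euclidean metric, with a constant depending on $\tau$.

Two points at $\delta$-distance less than $R$ are joined by fewer than $R$ edges together with straight segments of total length less than $R$. A segment of length $l$ can be followed by at most $l+1$ edges between neighbours. Hence a $\delta$-ball of radius $R$ lies within $2\sqrt r$ of a graph ball of radius $4R$.

For large $\tau$, such a $\delta$-ball is therefore covered by $C_0(4R)^{n+1}$ $\delta$-balls of radius $2\sqrt r+1$. Its $(n+2)$-dimensional Hausdorff content is at most $C_1R^{n+1}$, with $C_1$ independent of $R$ and $\tau$.

Choose $R>C_1/\varepsilon_{n+2}$, and then $\tau$. By [LLNR], $\ker\lambda$ maps continuously to an $(n+1)$-dimensional complex with fibres of bounded Euclidean diameter. Lebesgue's covering theorem, applied to a large cube, gives $\dim\ker\lambda\le n+1$. Hence $r\le n+2$.

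*Step 3.* Let $\pi$ be an arbitrary finitely generated subgroup. Passing to a subgroup of finite index does not decrease $b_1$, so we may assume that $\alpha>0$. By case (i) we may also assume that $\alpha_0=\alpha(\gamma_0)\ne1$ for some $\gamma_0\in\pi$. Adding a constant to $u$, we arrange that $\beta(\gamma_0)=0$.

Let $\mathcal B\subset\mathbb R$ be the additive group generated by $\beta(\pi)$, and put $\mathcal T=\beta([\pi,\pi])$. Both groups are invariant under multiplication by $\alpha(\pi)$. By case (i), applied to the finitely generated subgroups of $[\pi,\pi]$, the group $\mathcal T$ has finite rank. Since $\beta([\gamma_0,\gamma])=(\alpha_0-1)\beta(\gamma)$, we have
$$(\alpha_0-1)\mathcal B\subset\mathcal T\subset\mathcal B .$$
So $\mathcal B$ has finite rank. An injective endomorphism of a torsion-free abelian group of finite rank has an image of finite index. Hence $\mathcal B/\mathcal T$ is finite.

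The group $\pi$ acts affinely on $\mathcal B/\mathcal T$, so the elements with $\beta(\gamma)\in\mathcal T$ form a subgroup of finite index. Each of them can be multiplied by an element of $[\pi,\pi]$ so that $\beta$ vanishes. Thus $\{\beta=0\}$ contains a finitely generated subgroup whose image in $\mathbb Z^r$ has rank $r$. Case (ii) gives $r\le n+2$. ∎

*Proof of Theorem 2, part 2.* By (B), the connection on $\mathcal L$ is flat. The curvature tensor of a transversal has values in $\mathfrak g$, so $\mathrm{Ric}$ vanishes on $\mathcal L^\perp$. Thus Theorem 3 applies.

Since $H/H^0$ is a quotient of $\pi_1(M)$, its finitely generated subgroups have $b_1\le n+2$. In particular it has no non-abelian free subgroup, and it does not contain $\mathbb Z^{n+3}$.

By (A), $H/H^0$ lies in the product of $\mathbb R^*$ and the compact Lie group $\mathrm{Nor}(G^0)/G^0$. By the Tits alternative [Ti], its projection to the second factor is virtually solvable. The identity component of the closure of this projection is then a torus. Hence $H/H^0$ is virtually abelian. ∎

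## 5. Construction of geodesically complete manifolds

We now prove part 1 of Theorem 2. Let $(a_j,B_j)$ be as in (A) and let $(N,h)$ be as in Lemma 1. Choose isometries $\sigma_j$ of $N$, preserving the splitting, with $[\sigma_j]=B_jG^0$.

### 5.1. Type 2

By (B), $N_0$ is not a point. Elements of $\mathrm{Isom}^0(N_0)$ have trivial class. So, by Lemma 2, we may assume that the $\sigma_j$ freely generate a group $\pi$ acting freely and properly on $N$. Define $a:\pi\to\mathbb R^*$ by $a(\sigma_j)=a_j$, and let $\pi$ act on $\mathbb R^2\times N$ by
$$\gamma(v,u,x)=(a(\gamma)v,\ u/a(\gamma),\ \gamma x).$$

Choose a function $W_0\ge0$ on $N$ with non-degenerate Hessian at some point, supported in a small ball whose translates are disjoint. Put
$$W=\sum_{\gamma\in\pi}a(\gamma)^2\,W_0\circ\gamma^{-1}.$$
Then $W\circ\gamma=a(\gamma)^2W$, so the metric (1) is $\pi$-invariant. It is complete because $W\ge0$. By (C), the quotient has holonomy $H$.

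### 5.2. Type 1

Here we use a complete Lorentzian surface with free fundamental group. Its building block is a Kruskal type extension; such extensions are studied systematically in [BaM].

Choose a bounded function $b(v)$ with bounded derivative whose zeros are $-1,0,1$. Require $b=2(v\mp1)$ near $\pm1$ and $b=-2v$ near $0$. Let $\chi(u)$ be $0$ for $u\le0$ and $1$ for $u\ge1$. On $\mathbb R^2$ consider
$$2\,du\,dv+f\,du^2,\qquad f=\chi(u)b(v).$$
For $u>1$ and $v$ near $\pm1$, this metric equals $2\,dU\,dV$ in the coordinates
$$U=-e^{-u},\qquad V=(v\mp1)e^u .$$
In each of these two charts attach the flat half-plane $\{U\ge0\}$. The result is a contractible Hausdorff surface $S_0$ with a parallel null line bundle, spanned by $\partial_v$ or $\partial_V$. We call $\{u\le0\}$ its *trunk* and the two attached half-planes its *branches*.

**Lemma 7.** *$S_0$ is geodesically complete.*

*Proof.* Geodesics tangent to the null line bundle are complete. Along any other geodesic $u$ is monotone, and
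$$\ddot u=\tfrac12f_v\dot u^2,\qquad 2\dot u\dot v+f\dot u^2=\kappa$$
for a constant $\kappa$. On a bounded $u$-interval, $\log|\dot u|$ and $dv/du$ therefore stay bounded. As the trunk and the branches are flat, it remains to consider a geodesic with $u\to+\infty$ in finite affine time.

For $u\ge1$ the quantity $C=\dot v+b\dot u$ is constant, and $\dot v^2=C^2-\kappa b$. So $\dot v$ and $b\dot u$ are bounded, and $v$ converges to a zero of $b$. This zero is not $0$, because $\dot u$ decreases near $v=0$. Hence the geodesic is eventually a straight line in one of the charts $(U,V)$, and it continues into a branch. ∎

Two flat ends can be truncated and glued along a strip by an isometry $(u,v)\mapsto\pm(u,v)+(c,0)$. The sign is $+$ when a branch is glued to a trunk. It is $-$ when two branches are glued. Gluing a branch of one copy of $S_0$ to the trunk of another gives a surface $S_1$ with one trunk and three branches.

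Take the graph consisting of a ray whose $j$-th vertex is connected by an edge to a cycle. The cycle has length $4$ if $a_j>0$ and length $3$ if $a_j<0$. Place a copy of $S_1$ at each vertex, glue branches along the edges, and leave the trunks of these copies free. Call the resulting surface $S$.

A geodesic that enters a copy of $S_1$ through a branch either stays in it or runs out into its free trunk. So every geodesic passes through at most two copies, and $S$ is complete.

The group $\pi_1(S)$ is free on the cycles. The null line bundle is not flat, and its holonomy around the $j$-th cycle has the sign of $a_j$. Let the $j$-th generator act on $N$ by $\sigma_j$. The complete manifold
$$M=(\widetilde S\times N)/\pi_1(S)$$
then has holonomy generated by $\mathbb R^+\times G^0$ and the $(a_j,B_j)$.

Over a free trunk, $M$ is the product $\{u\le0\}\times N$. In one such trunk add a term $-2W(u,x)\,du^2$, where $W$ has compact support in $\{u<0\}\times N$ and a non-degenerate Hessian somewhere. A geodesic crosses this trunk at most twice, so the metric remains complete. By (C), its holonomy is $H$. This finishes the proof of Theorem 2. ∎

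**Remark 1.** These manifolds have free fundamental groups of infinite rank. Type 2 shows that Theorem 3 needs the Ricci condition. Type 1, with $N=\mathbb R^n$, shows that it needs the flatness of $\mathcal L$. Theorem 1 shows that it needs completeness.

## 6. Complete examples with a local parallel spinor

**Example 1 (the groups $\mathrm{Sp}(k)\cdot\Gamma$).** Let $\Gamma\subset\mathrm U(1)\subset\mathrm{Sp}(1)$ be generated by two elements. Let $N$ be the Taubian–Calabi manifold, and let $W\ge0$ be $\mathrm U(1)$-invariant with non-degenerate Hessian at the origin. Let $\mathbb Z^2$ act by translations on $(v,u)$ and through $\Gamma$ on $N$. The quotient of (1) is complete, with holonomy $(\mathrm{Sp}(k)\cdot\Gamma)\ltimes\mathbb R^{4k}$. For even $k$ it has a parallel spinor, by [BLL, Prop. 8, Thm. 4].

**Example 2 (rank $n$).** On $N=\mathbb R^{n-2}\times\mathbb C$ take $W=\sum_i(1-\cos x^i)+|w|^2$. Let $2\pi\mathbb Z^n$ act by translations on $(v,u,x)$ and through an injective unitary character on $w$. The quotient is complete, and $H/H^0\cong\mathbb Z^n$.

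**Example 3 (infinite generation).** We construct a complete metric (1) with $N=\mathbb C$ on which $\mathbb Q$ acts freely and properly. The induction is similar in spirit to that in the counterexamples to Milnor's conjecture [BNS], but much simpler.

The substitution $z=\hat z-\beta(u)$, $v=\hat v+\langle\beta'(u),\hat z\rangle$ preserves the form (1). It replaces $W$ by
$$W-\tfrac12|\beta'|^2-\langle\beta'',\hat z\rangle .$$

Suppose that in the $j$-th chart we have a potential $W_j$ with period $1/j!$ in $u$ and compact support in $z$. We start with a $W_1$ whose Hessian is non-degenerate at $z=0$. The metric $g_j$ of $W_j$ is complete. Fix an exhaustion of the tangent bundle by compact sets $K_j$. Choose a tube $T_j=\{|z|\le\rho_j\}$ that contains

- the previous tubes and the set $\{|z|\le j\}$ of the first chart, and
- all $g_j$-geodesics with initial vector in $K_j$, for affine times $|s|\le j$.

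Pass to the next chart with $\beta=Re^{2\pi i\,j!\,u}$. For large $R$, the $j+1$ translates of $T_j$ under $u\mapsto u+1/(j+1)!$ are disjoint. Extend the potential from $T_j$ to a potential $W_{j+1}$ with period $1/(j+1)!$ and compact support in $\hat z$.

The metrics $g_j$ stabilise on each tube, and the limit is complete by the choice of the tubes. The translations by $1/j!$ in the respective charts define an isometric action of $\mathbb Q$. It is free and proper, since every element outside $\frac1{j!}\mathbb Z$ moves $T_j$ off itself. It acts trivially on the parallel frames of $\mathcal L$ and $\mathcal L^\perp/\mathcal L$.

Now add a factor $\mathbb C$ with potential $|w|^2$, on which $\gamma\in\mathbb Q$ acts by $e^{2\pi i\gamma}$. The quotient is a complete six-manifold with fundamental group $\mathbb Q$ and holonomy $(\mathbb Q/\mathbb Z)\ltimes\mathbb R^4$.

## 7. Construction of globally hyperbolic manifolds

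*Proof of Theorem 1.* The condition is necessary because it expresses time-orientability [BLL, Prop. 2]. For the converse, let $(a_j,B_j)$ be as in (A), now with $a_j>0$.

Write $z=(y,x)\in\mathbb R^k\oplus\mathbb R^{n-k}$, where $k=0$ except in type 4. Number the basis so that $e_1\in\mathbb R^{n-k}$. We glue three kinds of blocks. Each carries a frame in which the connection form has values in $\mathfrak h$, and a piece of a spacelike hypersurface $\Sigma$.

Consider a metric
$$g=2\,du\,(dv+A)+f\,du^2+|dz|^2,\qquad A=A_i(u,z)\,dz^i,\tag{5}$$
and put $F_{ij}=\partial_iA_j-\partial_jA_i$. In the frame $(\partial_v,\ \partial_i-A_i\partial_v,\ \partial_u-\frac f2\partial_v)$, the structure equations give the connection form
$$\Big(\tfrac12f_v\,du,\ \ -\tfrac12F\,du,\ \ \tfrac12F\,dz+\big(\tfrac12\nabla_zf-\partial_uA-\tfrac12f_vA\big)du\Big).\tag{6}$$

*Flat slabs.* Take $A=0$ and $f=c(u)>0$, with $u$ in an interval, and put $\Sigma=\{v=0\}$. The frame is parallel. The map $(v,u,z)\mapsto(av,\,u/a+b,\,Bz)$ is an isometry between such slabs, with $c$ multiplied by $a^2$. It preserves $\Sigma$, and its differential in these frames is $(a,B)$.

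*Junctions.* Let $\omega(u)\ge0$ be a smooth function with zero set $[0,\infty)$, and put $\eta=\xi^2+\omega(u)$. On the slit plane $S=\{(u,\xi)\mid\eta>0\}$ consider
$$h=du^2+d\xi^2+\chi(u)(d\log\eta)^2,$$
where $\chi\ge0$ vanishes for $u\le-2$ and equals $1$ for $u\ge-1$. This metric is complete, since $\log\eta$ is Lipschitz near the slit. The part $\{u\le-2\}$ is a Euclidean half-plane, and $\{u\ge0\}$ consists of two Euclidean half-planes.

On $\mathbb R\times S\times\mathbb R^{n-1}$ take $g=2\,du\,dv+h+|dz'|^2$ and $\Sigma=\{v=0\}$. Use the frame in which $\ell=\partial_v$, the vector $e_1$ is the unit vector along $\partial_\xi$, and $e_2,\dots,e_n$ are the coordinate fields of $z'$. Since $\partial_v$ and $e_2,\dots,e_n$ are parallel, the connection form has values in $\mathbb R\,(0,0,e_1)\subset\mathfrak h$.

The three ends are flat slabs with $c=1$, one incoming and two outgoing with respect to $u$. Reflecting $S$ in $u$ gives a junction with two incoming ends and one outgoing end.

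Connect the two outgoing ends of a junction by flat slabs to the two incoming ends of a reflected junction. In one of these two connections insert the gluing map $(a_j,B_j)$, using $c$ to interpolate. We call the result the $j$-th *handle*. Arrange the handles in an infinite chain, in the direction of decreasing $u$, separated by slabs of width at least $1$.

*The last block.* At the remaining outgoing end we attach a block (5) with $0\le u<1$, which produces the restricted holonomy. It is a variant of Galaev's metrics [Ga].

Since $\mathfrak g$ is a Riemannian holonomy algebra, it is spanned by the images of finitely many linear maps $F_i(z)=R_i(z,c_i)$. Here the $c_i$ are vectors and the $R_i$ are algebraic curvature tensors with values in $\mathfrak g$. By the Bianchi identity each $F_i$ is a closed 2-form, and it involves only $x$. Write $F_i=dA^{(i)}$ with $A^{(i)}$ quadratic in $x$.

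Choose non-zero bump functions $\chi_*,\chi_0,\chi_i\ge0$ with disjoint supports in $(0,1)$. Choose $c(u)\ge1$, equal to $1$ near $0$, with $\int_0^1\sqrt c\,du=\infty$. Put $\mu=\frac18e^{-1/u}$, so that $\mu'\ge8\mu^2$ on $(0,1)$. Define
$$A=\sum_i\chi_i(u)A^{(i)},\qquad f=c(u)+\chi_0(u)|x|^2+2|A|^2+f_1,$$
where
$$f_1=\begin{cases}\chi_*(u)\,v^2&\text{in type 1},\\ 0&\text{in type 2},\\ -v\,\varphi(F)&\text{in type 3},\\ -\langle y,\psi(F)\rangle+|\psi(F)|^2/(4\mu')&\text{in type 4}.\end{cases}$$
By (6), the connection form has values in $\mathfrak h$ in all four cases.

In this block put $\Sigma=\{v=\mu(u)|y|^2\}$, which is $\{v=0\}$ when $k=0$. We have
$$2A\,du\ge-\tfrac12|dx|^2-2|A|^2du^2,\qquad 4\mu\langle y,dy\rangle\,du\ge-\tfrac12|dy|^2-8\mu^2|y|^2du^2 .$$
In type 4 we also have $f_1\ge-\mu'|y|^2$, while $f_1=0$ on $\Sigma$ in the other types. Together these give
$$g|_\Sigma\ \ge\ \tfrac12|dz|^2+c(u)\,du^2 .$$
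So $\Sigma$ is spacelike. It is complete, because a curve of finite length meets only finitely many blocks and converges in one of them.

*Holonomy.* The transition functions between our frames lie in $H$, and the connection forms have values in $\mathfrak h$. So the holonomy group is contained in $H$. A loop in $\Sigma$ around the $j$-th handle gives an element of $(a_j,B_j)^{\pm1}H^0$.

The form (6) vanishes at all points of the line $\{v=0,\ z=0\}\subset\Sigma$ in the last block. Along this line the frame is therefore parallel, and the curvature is the exterior derivative of (6). There:

- the support of $\chi_0$ contributes all of $\mathbb R^{n-k}$;
- the supports of the $\chi_i$ contribute elements whose $\mathfrak{so}(n)$-parts span $\mathfrak g$;
- in type 1, the support of $\chi_*$ contributes $(1,0,0)$.

These elements span $\mathfrak h$. Hence every connected neighbourhood of $\Sigma$ has holonomy exactly $H$.

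Finally, in a normal tubular neighbourhood of $\Sigma$ the metric is $-dt^2+g_t$, so $\Sigma$ is acausal there. Its Cauchy development in this neighbourhood is open and globally hyperbolic, with Cauchy hypersurface $\Sigma$ [ON, Ch. 14, Thm. 38 and Lemma 43]. This is the required manifold. ∎

**Remark 2.** Three questions remain open here. Theorem 2 does not treat the coupled types. In the presence of a spinor, we do not determine exactly which virtually abelian groups occur on geodesically complete manifolds. Finally, our constructions bypass the Riemannian question at the end of [BLL]: we do not know whether $\mathrm{Sp}(k)\cdot\Gamma$ with $\Gamma$ infinite can be the holonomy group of a complete Riemannian manifold.

## References

[BaM] C. Bavard, P. Mounoud, *Extensions maximales et classification des tores lorentziens munis d'un champ de Killing*, arXiv:1510.01253.

[Baz] Ya. V. Bazaikin, *Globally hyperbolic Lorentzian manifolds with special holonomy groups*, arXiv:0909.3630.

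[BGT] E. Breuillard, B. Green, T. Tao, *The structure of approximate groups*, Publ. Math. IHÉS 116 (2012).

[BI] L. Bérard-Bergery, A. Ikemakhen, *On the holonomy of Lorentzian manifolds*, Proc. Sympos. Pure Math. 54 (1993).

[BLL] H. Baum, K. Lärz, T. Leistner, *On the full holonomy group of special Lorentzian manifolds*, arXiv:1204.5657. Numbers refer to the version of April 2012.

[BM] H. Baum, O. Müller, *Codazzi spinors and globally hyperbolic manifolds with special holonomy*, Math. Z. 258 (2008).

[BNS] E. Bruè, A. Naber, D. Semola, *Fundamental groups and the Milnor conjecture*, Ann. of Math. 201 (2025).

[BS] R. Bryant, S. Salamon, *On the construction of some complete metrics with exceptional holonomy*, Duke Math. J. 58 (1989).

[Cal] E. Calabi, *Métriques kählériennes et fibrés holomorphes*, Ann. Sci. École Norm. Sup. 12 (1979).

[Car] Y. Carrière, *Flots riemanniens*, Astérisque 116 (1984).

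[Ga] A. Galaev, *Metrics that realize all Lorentzian holonomy algebras*, Int. J. Geom. Methods Mod. Phys. 3 (2006).

[GRG] G. Gibbons, P. Rychenkova, R. Goto, *HyperKähler quotient construction of BPS monopole moduli spaces*, Comm. Math. Phys. 186 (1997).

[HK] R. Hounnonkpe, S. Kalivogui, *Fundamental group of compact decent spacetimes with lightlike hypersurface curvature*, arXiv:2608.14187.

[La] K. Lärz, *Riemannian foliations and the topology of Lorentzian manifolds*, arXiv:1010.2194.

[Le] T. Leistner, *On the classification of Lorentzian holonomy groups*, J. Differential Geom. 76 (2007).

[LLNR] Y. Liokumovich, B. Lishak, A. Nabutovsky, R. Rotman, *Filling metric spaces*, Duke Math. J. 171 (2022); arXiv:1905.06522.

[Ma] G. Margulis, *Free completely discontinuous groups of affine transformations*, Dokl. Akad. Nauk SSSR 272 (1983).

[Mi] J. Milnor, *A note on curvature and fundamental group*, J. Differential Geom. 2 (1968).

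[ON] B. O'Neill, *Semi-Riemannian Geometry*, Academic Press, 1983.

[Pa] P. Papasoglu, *Uryson width and volume*, Geom. Funct. Anal. 30 (2020).

[Sch] D. Schliebner, *On Lorentzian manifolds with highest first Betti number*, arXiv:1311.6723.

[Ti] J. Tits, *Free subgroups in linear groups*, J. Algebra 20 (1972).
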